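\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Dsg}{D_{\rm sg}}
\newcommand{\md}{\mbox{\rm -mod}}
\newcommand{\pj}{\mbox{\rm -proj}}
\newcommand{\pd}{{\rm proj.dim}\;}

\begin{document}
\title[An inverse to the Schur functor]{An explicit inverse to the Schur functor on singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of X.-W. Chen's theorem that, under two finiteness
conditions, the Schur functor of an idempotent $e$ in a left-noetherian ring
$R$ identifies the singularity categories of $R$ and $eRe$. The proof exhibits
a quasi-inverse, namely the underived functor $Re\otimes_{eRe}-$ applied
degreewise to bounded complexes. The application to triangular matrix rings
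follows with no use of Gorenstein rings.
\end{abstract}

\maketitle

\section{Introduction}

The singularity category of a ring, due to Buchweitz \cite{Buc} and Orlov
\cite{O}, records what is left of the bounded derived category once the modules
of finite projective dimension are made zero. For a variety, Orlov proves that
it is unchanged by passing to an open neighbourhood of the singular locus
(\cite{O}, Proposition 1.14). Chen obtains a non-commutative analogue, with a
corner ring $eRe$ in the role of the open set (\cite{C1}, Theorem 2.1). This
theorem has since been refined in \cite{C2}, extended to recollements of
abelian categories by Psaroudakis, Skarts{\ae}terhagen and Solberg \cite{PSS},
and recovered for finite-dimensional algebras by Jin, Yang and Zhou from a
localization theorem for dg algebras \cite{JYZ}. The proofs in \cite{C1,C2}
rest on Miyachi's theorem about the derived category of a Serre quotient
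(\cite{Mi}, Theorem 3.2).

This note does two things. (i) We prove Chen's theorem in full generality by
writing down a quasi-inverse; see Theorem 2.1. The only tools are truncation
of complexes and the universal property of a Verdier quotient. (ii) We deduce
Chen's theorem on triangular matrix rings (\cite{C1}, Theorem 4.1), replacing
the Gorenstein criterion used there by one short exact sequence; see Theorem
3.1. The equivalences themselves are known, and the contribution is the proof.
Its main device, applying a non-exact adjoint degreewise, is borrowed from the
treatment of Serre quotients in \cite{St}; we explain the relation after
stating the theorem.

\section{Inverting the Schur functor}

\subsection{}

Fix a left-noetherian ring $R$ with unit. We write $R\md$ for the category of
finitely generated left modules and $R\pj$ for the projective ones among them.
The singularity category is $\Dsg(R)=D^b(R\md)/K^b(R\pj)$. It is thus obtained
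from the bounded homotopy category by two Verdier quotients, whose composite we
denote by
$$q_R\colon K^b(R\md)\longrightarrow D^b(R\md)\longrightarrow \Dsg(R).$$
Since $K^b(R\pj)$ is the thick subcategory generated by $R$, the universal
property of these quotients (\cite{V}, Chapitre II, \S 2) reads as follows.

\begin{enumerate}
\item[(U)] A triangle functor on $K^b(R\md)$ which annihilates the acyclic
complexes and the module $R$ factors uniquely through $q_R$, by a triangle
functor. A natural isomorphism between two such functors is also a natural
isomorphism between the induced functors on $\Dsg(R)$.
\end{enumerate}
The second sentence holds because $q_R$ is the identity on objects, and every
morphism in $\Dsg(R)$ is a composite of morphisms $q_R(f)$ and inverses of such.

Let $e\in R$ be an idempotent. The \emph{Schur functor} is the exact functor
$$S_e\colon R\md\longrightarrow eRe\md,\qquad M\longmapsto eM\simeq eR\otimes_RM.$$
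Here $eM$ is a noetherian $eRe$-module, since each submodule $L\subseteq eM$
is recovered from the submodule $RL\subseteq M$ as $L=e(RL)$. The case $M=Re$
shows that the ring $eRe$ is left-noetherian. Put
$\mathcal{B}_e=\{M\in R\md \mid eM=0\}$. As in \cite{C1}, we call $e$
\emph{singularly-complete} if all modules in $\mathcal{B}_e$ have finite
projective dimension over $R$.

Apart from its last sentence, the following is \cite{C1}, Theorem 2.1.

\begin{thm}
Suppose that $e$ is a singularly-complete idempotent of a left-noetherian ring
$R$, and that $\pd{}_{eRe}eR<\infty$. Then $S_e$ induces a triangle equivalence
$\Dsg(R)\simeq\Dsg(eRe)$. A quasi-inverse sends a bounded complex $Y$ to the
complex $Re\otimes_{eRe}Y$, the tensor product being taken degreewise.
\end{thm}

The tensor product is not derived, and this is the point of the proof. The
derived functor need not preserve bounded cohomology; Shen \cite{Sh} uses it to
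construct singular equivalences under the assumption $\pd Re_{eRe}<\infty$,
which may fail here (Example 3.2). The underived functor always preserves
bounded complexes. It need not preserve acyclic ones, but the cohomology that
it creates is annihilated by $e$, and so is invisible in $\Dsg(R)$.

The proof in \cite{C1} takes four steps. It identifies $eRe\md$ with the Serre
quotient $R\md/\mathcal{B}_e$, applies Miyachi's theorem to present
$D^b(eRe\md)$ as a quotient of $D^b(R\md)$, rewrites $\Dsg(R)$ as a quotient of
quotients, and computes the essential image of the perfect complexes. None of
these steps occurs below. We keep only the elementary Lemma 2.2, which is
implicit at the start of that proof. The closest precedent for our method is
the lemma in \cite{St} that proves Miyachi's equivalence for a Serre quotient
functor with a fully faithful left adjoint, by applying the adjoint degreewise.
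Substituting that lemma in \cite{C1} would shorten the second step and leave
the other three. Using its idea directly on singularity categories removes all
four.

\subsection{}

We need one observation.

\begin{lem}
Let $e$ be singularly-complete, and let $X$ be a bounded complex in $R\md$ such
that $eX$ is acyclic. Then $X\simeq 0$ in $\Dsg(R)$.
\end{lem}

\noindent{\bf Proof.}\quad
We have $eH^n(X)\simeq H^n(eX)=0$. So each $H^n(X)$ has a finite resolution in
$R\pj$, and vanishes in $\Dsg(R)$. The truncation triangles
$$\tau_{\leq n-1}X\longrightarrow\tau_{\leq n}X\longrightarrow H^n(X)[-n]
\longrightarrow(\tau_{\leq n-1}X)[1]$$
then show that all the complexes $\tau_{\leq n}X$ are isomorphic in $\Dsg(R)$.
They equal $0$ for $n\ll0$ and $X$ for $n\gg0$. \hfill$\blacksquare$

\vskip10pt

\noindent{\bf Proof of Theorem 2.1.}\quad
Put $F=S_e$ and $G=Re\otimes_{eRe}-\colon eRe\md\to R\md$. These functors are
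additive. Applied degreewise, they therefore commute with shifts and mapping
cones, and are triangle functors between $K^b(R\md)$ and $K^b(eRe\md)$. There
are natural chain maps, compatible with shifts,
\begin{align*}
\eta_Y&\colon Y\longrightarrow FG(Y), & y&\longmapsto e\otimes y,\\
\mu_X&\colon GF(X)\longrightarrow X, & a\otimes x&\longmapsto ax.
\end{align*}
The map $\eta_Y$ is the canonical isomorphism $Y\simeq eRe\otimes_{eRe}Y$. As
$F(\mu_X)\circ\eta_{F(X)}={\rm id}$, the map $F(\mu_X)$ is an isomorphism of
complexes too.

The functor $F$ preserves acyclic complexes, and $F(R)=eR$ has finite
projective dimension. By (U), $q_{eRe}F$ induces a triangle functor
$\bar F\colon\Dsg(R)\to\Dsg(eRe)$.

If $Y$ is acyclic, then so is $eG(Y)\simeq Y$, whence $q_RG(Y)\simeq0$ by Lemma
2.2. Also, $G(eRe)\simeq Re$ is projective. By (U), $q_RG$ induces a triangle
functor $\bar G\colon\Dsg(eRe)\to\Dsg(R)$.

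Finally, $e\,{\rm Cone}(\mu_X)={\rm Cone}(F(\mu_X))$ is acyclic, so $q_R(\mu_X)$
is invertible by Lemma 2.2. By (U), $\eta$ and $\mu$ give isomorphisms
${\rm Id}\simeq\bar F\bar G$ and $\bar G\bar F\simeq{\rm Id}$.
\hfill$\blacksquare$

\begin{rem}
For an arbitrary idempotent $e$, the same argument gives a triangle equivalence
$$\Dsg(R)/{\rm thick}\langle\mathcal{B}_e\rangle\;\simeq\;
\Dsg(eRe)/{\rm thick}\langle eR\rangle,$$
where ${\rm thick}\langle-\rangle$ denotes the thick subcategory generated.
Indeed, the proof of Lemma 2.2 shows that $X$ vanishes in the left-hand
category whenever $eX$ is acyclic. In that category, therefore, $\mu$ is
invertible, and $G$ annihilates the acyclic complexes and $eRe$. It annihilates
$eR$ as well, because $G(eR)=GF(R)\simeq R\simeq0$. In the right-hand category,
$F$ annihilates the acyclic complexes, $R$ and $\mathcal{B}_e$. So both
functors descend, and $\eta$ and $\mu$ make them mutually quasi-inverse. When
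$\pd{}_{eRe}eR<\infty$, this is \cite{C2}, Theorem 3.1.
\end{rem}

\section{An Application and an Example}

\subsection{}

The next statement contains \cite{C1}, Theorem 4.1. In case (2), that theorem
also requires $R$ to be regular, $S$ to be Gorenstein and $N_R$ to be finitely
generated, and its proof first shows that $T$ is Gorenstein. These conditions
are already known to be unnecessary: using the functor in the opposite
direction, Shen obtains an equivalence in case (2) without them, and even
without $\pd{}_SN<\infty$ (\cite{Sh}, Section 3). Theorem 2.1 lets us treat the
Schur functor in both cases together.

\begin{thm}
Let $R$ and $S$ be left-noetherian rings, with $R$ of finite left global
dimension. Let $T$ be one of the following rings.
\begin{enumerate}
\item $T=\begin{pmatrix}R&M\\0&S\end{pmatrix}$, for a bimodule ${}_RM_S$ with
${}_RM$ finitely generated.
\item $T=\begin{pmatrix}R&0\\N&S\end{pmatrix}$, for a bimodule ${}_SN_R$ with
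${}_SN$ finitely generated and of finite projective dimension.
\end{enumerate}
Then the Schur functor of $e={\rm diag}(0,1)$ induces a triangle equivalence
$\Dsg(T)\simeq\Dsg(S)$.
\end{thm}

\noindent{\bf Proof.}\quad
The ring $T$ is finitely generated as a left module over its diagonal subring
$R\times S$, hence left-noetherian. We have $eTe\simeq S$. As a left
$S$-module, $eT$ is $S$ in case (1) and $N\oplus S$ in case (2), so it has
finite projective dimension. By Theorem 2.1, it remains to see that $e$ is
singularly-complete.

Regard $R$-modules and $S$-modules as $T$-modules through the projections
$T\to R$ and $T\to S$. The first projection has kernel $TeT$. Thus a module in
$\mathcal{B}_e$ is a finitely generated $R$-module, and has a finite resolution
in $R\pj$. So we only need $\pd{}_TR<\infty$. In case (1), ${}_TR\simeq T(1-e)$
is projective. In case (2), there is an exact sequence of $T$-modules
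$$0\longrightarrow N\longrightarrow T(1-e)\longrightarrow R\longrightarrow0.$$
Here ${}_TS\simeq Te$ is projective, so a finite projective resolution of $N$
over $S$ is also one over $T$. Hence $\pd{}_TR<\infty$. \hfill$\blacksquare$

\subsection{}

We close by showing, on the algebra of \cite{C1}, Example 4.3(2), how the
derived and underived tensor products differ.

\begin{exm}
Let $K$ be a field and $S=K[x]/(x^2)$, and view $K$ as the simple $S$-module.
Take $T=\begin{pmatrix}K&K\\0&S\end{pmatrix}$ and $e={\rm diag}(0,1)$. By the
preceding proof, the hypotheses of Theorem 2.1 hold. As a right $S$-module,
$Te\simeq K\oplus S$, so ${\rm Tor}^S_i(Te,K)\neq0$ for all $i\geq0$. Hence
$Te\otimes^{\mathbf L}_SK$ does not lie in $D^b(T\md)$.

Now let $Y$ be the acyclic complex $0\to K\to S\to K\to0$. As a complex of
vector spaces, $Te\otimes_SY$ is the direct sum of $Y$ and
$$0\longrightarrow K\stackrel{0}{\longrightarrow}K\stackrel{1}{\longrightarrow}
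K\longrightarrow0.$$
So the underived functor does not descend to $D^b(S\md)\to D^b(T\md)$. But the
only nonzero cohomology of $Te\otimes_SY$ is the projective module $T(1-e)$,
and the complex vanishes in $\Dsg(T)$, as Lemma 2.2 predicts.
\end{exm}

\end{document}
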